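\documentclass[11pt,letterpaper,leqno]{article}
\usepackage{amsmath,amsthm,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}[section]

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Po}{\mathrm{Po}}

\begin{document}

\title{The exact range of power laws in\\ stochastic Kronecker graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The stochastic Kronecker graph has vertex set $[k]^n$, and its edge probabilities are the entries of the $n$-th Kronecker power of a symmetric $k\times k$ matrix. Kang, Karo\'nski, Koch and Makai proved that for $k=2$ its degree distribution is not a power law. For every matrix and every range of degrees, we give a necessary and sufficient condition for a power law to hold, with an arbitrary normalization. A power law can only extend to degrees $o(n^{k-2})$. This bound is attained for every $k\ge3$, and for almost every matrix with row sums on both sides of $1$ the threshold is $n^{k-2}/(\log n)^{2+o(1)}$. In particular, there are $3\times3$ matrices for which the degrees of the non-isolated vertices converge to a power law distribution. We also characterize the ranges on which the cumulative degree counts follow a power law. Finally, we show that a power law never involves a positive fraction of all vertices, even if the factors of the Kronecker product differ and depend on $n$.
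\end{abstract}
MSC Primary: 05C80

\section{Introduction}

Leskovec, Chakrabarti, Kleinberg and Faloutsos \cite{LCKF} proposed stochastic Kronecker graphs as a model of large networks with few parameters. One of the arguments for the model was that its degrees appear to follow a power law; see also \cite{LCKFG}.

Let $k\ge2$ and let $P$ be a symmetric $k\times k$ matrix with entries in $[0,1]$, called the \emph{initiator}. The graph $K(n,P)$ has vertex set $[k]^n$, and each pair $\{u,v\}$ is an edge independently with probability
\[p_{u,v}=\prod_{j=1}^nP_{u_j,v_j}.\]
We allow $u=v$, and a loop contributes one to the degree. Zero rows of $P$ only add isolated vertices, so we assume that the row sums are $0<c_1\le\dots\le c_k$. The expected degree of $v$ is $\lambda_v=\prod_jc_{v_j}$.

Connectivity and the giant component were studied by Mahdian and Xu \cite{MX} and by Horn and Radcliffe \cite{HR} for $k=2$, and by Radcliffe and Young \cite{RY} for general $k$. The work closest to ours is that of Kang, Karo\'nski, Koch and Makai \cite{KKKM}. For $k=2$ and entries in $(0,1)$, they proved that the proportions of vertices of the fixed degrees $d=1,2,\dots$ do not follow a power law: unless both row sums equal $1$, which gives a Poisson distribution, some of these proportions tend to zero. This does not exclude a power law for growing degrees, or among the non-isolated vertices, and it does not cover larger initiators.

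For the related R-MAT model with a $2\times2$ initiator and linearly many edges, Gro\"er, Sullivan and Poole \cite{GSP} described the degree distribution as a mixture of normal distributions. Seshadhri, Pinar and Kolda \cite{SPK} showed that, for degrees between order $n$ and $2^{n/2}$, the expected degree counts oscillate between a lognormal and an exponential tail, because the expected degrees form a geometric progression. Alabi and Kalimeris \cite{AK} argued that oscillations persist for $3\times3$ initiators, using a formula in which the logarithms of the expected degrees are integers. Lognormal approximations in the multiplicative attribute model were obtained by Kim and Leskovec \cite{KL} and by Qu and Makowski \cite{QM}.

\subsection{Main results}

Except in Theorem~\ref{varying}, the initiator is fixed and $n\to\infty$. Implicit constants may depend on $P$, and a.a.s.\ means with probability tending to one. We write $Z_d$ and $Z_{\ge d}$ for the numbers of vertices of degree $d$ and of degree at least $d$.

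\begin{definition}
A \emph{window} is an interval $[a,b]$, where $a=a(n)$ and $b=b(n)$ are integers with $a\to\infty$ and $b/a\to\infty$. Let $\tau\in\mathbb R$ be fixed. Random variables $Y_d$ follow a \emph{power law with exponent $\tau$} on $[a,b]$ if there are numbers $C_n>0$ such that a.a.s.\ $Y_d=(1+o(1))C_nd^{-\tau}$ uniformly over the integers $d\in[a,b]$. They follow a \emph{weak power law} if this holds with $\Theta(1)$ in place of $1+o(1)$.
\end{definition}

A power law for the limiting proportions of the fixed degrees, as considered in \cite{KKKM}, implies a power law on every sufficiently slowly growing window.

Two quantities decide whether a power law holds. The first one is
\[M(s)=\sum_{i=1}^kc_i^s,\qquad\text{and we put}\qquad\mu(s)=\frac{M'(s)}{M(s)}.\]
If $c_1<1<c_k$, then $M$ has a unique minimum point $\theta\in\mathbb R$, and we set $\sigma^2=\mu'(\theta)$. The second one is arithmetic. For $c_1<c_k$ let
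\[\xi_i=\frac{\log(c_i/c_1)}{\log(c_k/c_1)},\qquad
\Lambda_n(b)=\min_{q\in\{1,2,\dots\}}\left(\frac q{\sqrt b}+\sqrt n\,\max_i\|q\xi_i\|\right),\]
where $\|\cdot\|$ is the distance to the nearest integer. We call $P$ \emph{non-lattice} if $c_1<c_k$ and some $\xi_i$ is irrational. Since $\xi_1=0$ and $\xi_k=1$, this requires $k\ge3$.

\begin{theorem}\label{main}
Let $P$ be any initiator and $[a,b]$ any window.
\begin{enumerate}
\item[(i)] The counts $Z_d$ follow a weak power law with exponent $\tau$ on $[a,b]$ if and only if $c_1<1<c_k$, $\tau=1+\theta$ and $\liminf\Lambda_n(b)>0$.
\item[(ii)] They follow a power law with exponent $\tau$ on $[a,b]$ if and only if $c_1<1<c_k$, $\tau=1+\theta$ and $\Lambda_n(b)\to\infty$. In this case a.a.s.
\[Z_d=(1+o(1))\frac{M(\theta)^n}{\sigma\sqrt{2\pi n}}\cdot\frac{\Gamma(d-\theta)}{d!}\]
uniformly for all $\max\{\theta,0\}<d\le b$.
\end{enumerate}
\end{theorem}

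From this criterion we obtain the optimal bound on the reach of a power law. Call an interval $W=W(n)$ of degrees \emph{irregular} if, for every constant $B$, the probability that $0<\max_{d\in W}Z_d\le B\min_{d\in W}Z_d$ tends to zero. A weak power law on $[a,b]$ prevents $[b/L,b]$ from being irregular for any constant $L$, even along a subsequence.

\begin{theorem}\label{range}
\begin{enumerate}
\item[(i)] For every initiator, a power law for $Z_d$ on $[a,b]$ requires $b=o(n^{k-2})$. Moreover, there is a constant $L=L(P)$ such that $[b/L,b]$ is irregular whenever $b/n^{k-2}\to\infty$.
\item[(ii)] For every $k\ge3$ and $\tau\in\mathbb R$ there is an initiator with entries in $(0,1)$ for which $Z_d$ follows a power law with exponent $\tau$ on every window with $b=o(n^{k-2})$.
\item[(iii)] Let $k\ge3$. For Lebesgue almost every initiator with $c_1<1<c_k$, the counts $Z_d$ on a window with $b=\lfloor n^{k-2}/(\log n)^\kappa\rfloor$ follow a power law if $\kappa>2$, and do not follow even a weak power law if $\kappa\le2$.
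\end{enumerate}
\end{theorem}

For $k=2$, part (i) strengthens the theorem of \cite{KKKM}: there is no power law on any window and with any normalization, even up to constant factors. For $k\ge3$, on the other hand, deleting the isolated vertices can be enough to produce a power law in the usual sense.

\begin{corollary}\label{sibuya}
Let $P$ be non-lattice with $\sum_i\log c_i<0<\sum_ic_i\log c_i$. Then $0<\theta<1$, and for every fixed $d\ge1$ we have, in probability,
\[\frac{Z_d}{Z_{\ge1}}\longrightarrow\frac{\theta\,\Gamma(d-\theta)}{\Gamma(1-\theta)\,d!}.\]
\end{corollary}

The limit is the Sibuya distribution \cite{Sib}, a power law with exponent $1+\theta$. For example, the corollary applies with $\theta\approx0.173$ to
\[P=\begin{pmatrix}0.05&0.05&0.3\\0.05&0.15&0.8\\0.3&0.8&0.9\end{pmatrix}.\]

Empirical studies often plot $Z_{\ge d}$ rather than $Z_d$, which hides local oscillations. These counts also admit a complete characterization.

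\begin{theorem}\label{tails}
Let $P$ be any initiator, $[a,b]$ any window and $s>0$. Put
\[\Psi_n=\frac{\log(b/a)}n\max\big\{|\log a-n\mu(s)|,\ |\log b-n\mu(s)|\big\}.\]
The counts $Z_{\ge d}$ follow a weak power law with exponent $s$ on $[a,b]$ if and only if $c_1<c_k$ and $\Psi_n=O(1)$. They follow a power law with exponent $s$ if and only if $P$ is non-lattice and $\Psi_n\to0$.
\end{theorem}

Since $\Psi_n\ge\log^2(b/a)/(2n)$, such a window satisfies $b/a\le e^{O(\sqrt n)}$, so it never spans a fixed power of the number of vertices. If $c_k>\max\{c_1,1\}$, then $\mu(s)\ge0$ for large $s$, and a weak power law does hold on a window with $b/a=e^{\Theta(\sqrt n)}$. This includes the case $k=2$.

The power law in Theorem~\ref{main} has $Z_d=o(k^n)$, because $M(\theta)\le M(0)=k$. Our last result shows that no tuning of the parameters changes this. It extends the theorem of \cite{KKKM}, in its original sense, to all Kronecker products of $k\times k$ matrices.

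\begin{theorem}\label{varying}
Fix $k$, and let $p_{u,v}=\prod_{j=1}^nP^{(n,j)}_{u_j,v_j}$, where the $P^{(n,j)}\in[0,1]^{k\times k}$ are arbitrary symmetric matrices. Suppose that, along a subsequence, $Z_d/k^n$ converges in probability to a constant $f_d$ for every $d\ge1$. Then there is $\eta>0$ such that $f_d\le\exp(-\eta\log^2d)$ for all large $d$.
\end{theorem}

\subsection{Outline of the proofs}

As in \cite{KKKM} and \cite{SPK}, we start from a Poisson approximation of the degree of a vertex. We then weight each vertex by $\lambda_v^\theta$. This is Cram\'er's change of measure, and it turns $\log\lambda_v$ into a centered random walk. If the distribution of this walk were locally uniform, then $\E(Z_d)$ would be proportional to
\[\int_0^\infty\lambda^{-\theta}\,\frac{\lambda^de^{-\lambda}}{d!}\,\frac{\mathrm d\lambda}\lambda=\frac{\Gamma(d-\theta)}{d!}.\]
For fixed $d$ the uniformity follows from a classical local limit theorem, provided that $P$ is non-lattice. A similar distinction between rational and irrational ratios of logarithms occurs in the work of Conrad and Mitzenmacher \cite{CM} on random texts.

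For growing $d$ we need uniformity on the scale $d^{-1/2}$. The digit counts of the relevant vertices lie in a slab in $\mathbb Z^{k-1}$ with $k-2$ sides of length about $\sqrt n$ and one side of length about $d^{-1/2}$. After rescaling the slab, $\E(Z_d)$ becomes a Gaussian sum over a lattice, and $\Lambda_n(d)$ measures the shortest vector of the dual lattice. If this vector is long, the sum is a Riemann sum. If it is short, there are degrees for which the slab contains no lattice point. In between, Poisson summation exhibits an oscillation of constant amplitude. Theorem~\ref{range} then follows from the theorems of Dirichlet and Khintchine.

For Theorem~\ref{tails}, a switching argument locates the only degrees at which the exponent $s$ can occur, and there we apply sharp large deviation estimates. Theorem~\ref{varying} rests on the fact that $\log\lambda_v$ either spreads out or has Gaussian tails.

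All asymptotic statements below also hold along subsequences, to which we pass freely.

\section{Degree sequence: proof of Theorem~\ref{main}}\label{degree}

We begin with the degree of a single vertex. Write $\Po(\lambda,d)=e^{-\lambda}\lambda^d/d!$.

\begin{lemma}\label{single}
Let $X=\sum_jX_j$ be a sum of independent indicators with means $p_j$, and let $\lambda=\E(X)>0$.
\begin{enumerate}
\item[(a)] $\PP(|X-\lambda|>n\sqrt\lambda+n^2)\le2e^{-n^2/3}$.
\item[(b)] For every integer $d\ge0$,
\begin{align*}
(d+1)\,\PP(X\ge d+1)&\le\lambda\,\PP(X\ge d),\\
(d+1)\,\PP(X=d+1)&\ge(\lambda-d)\,\PP(X=d).
\end{align*}
\item[(c)] If $\sum_jp_j^2\le e^{-\eta n}\min\{\lambda,\lambda^2\}$ for a fixed $\eta>0$, then $\PP(X=d)=(1+o(1))\Po(\lambda,d)$, uniformly in $X$ and in $d\ge1$ with $|d-\lambda|\le n\sqrt\lambda+n^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is Bernstein's inequality. Part (b) follows from
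\[(d+1)\PP(X\ge d+1)\le\E(X\mathbf 1_{X\ge d+1})=\sum_jp_j\PP(X-X_j\ge d)\]
and
\[(d+1)\PP(X=d+1)=\sum_jp_j\PP(X-X_j=d)\ge\E\Big(\mathbf 1_{X=d}\sum_jp_j(1-X_j)\Big).\]

For (c), put $Q=\sum_jp_j^2$ and $\zeta=d/\lambda$. Since $Q/\lambda^2\le e^{-\eta n}/\max\{1,\lambda\}$, we have $(\zeta-1)^2Q=o(1)$ and $\zeta^2Q=o(d)$. Let $X'$ be a sum of independent indicators with means $p_j'=p_j\zeta/(1+p_j(\zeta-1))$. Then
\[\frac{\PP(X=d)}{\PP(X'=d)}=\zeta^{-d}\prod_j\big(1+p_j(\zeta-1)\big)=(1+o(1))\zeta^{-d}e^{d-\lambda}.\]
As $\zeta^{-d}e^{d-\lambda}=\Po(\lambda,d)/\Po(d,d)$, it suffices to show that $\PP(X'=d)=(1+o(1))\Po(d,d)$.

We have $\lambda':=\sum_jp'_j=d+O(\zeta|\zeta-1|Q)=d+o(\sqrt d)$ and $Q':=\sum_j(p_j')^2=o(d)$. For $p\in[0,1]$, the numbers $1+p(e^{it}-1)$ and $\exp(p(e^{it}-1))$ differ by at most $p^2t^2/2$, and both have modulus at most $\exp(-p(1-p)(1-\cos t))$. By telescoping, the characteristic functions of $X'$ and of a Poisson variable with mean $\lambda'$ differ by at most $Q't^2\exp(-(\lambda'-Q')(1-\cos t))$. Fourier inversion on $[-\pi,\pi]$ gives
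\[\PP(X'=d)=\Po(\lambda',d)+O(Q'd^{-3/2})=\Po(\lambda',d)+o(d^{-1/2}).\]
Finally, $\Po(\lambda',d)=(1+o(1))\Po(d,d)=\Theta(d^{-1/2})$.
\end{proof}

By taking limits, (a) and (b) also hold for Poisson variables. Iterating (b) gives $\PP(X\ge d)\le\lambda^d$ and, if $\lambda\le d/4$,
\begin{equation}\label{low}
\PP(X\ge d)\le2^{-\lfloor d/2\rfloor}\PP(X\ge d/2)\le2^{1-\lfloor d/2\rfloor}\PP(X=\lceil d/2\rceil).
\end{equation}

For a set $I$ of degrees let $Z_I=\sum_{d\in I}Z_d$. The following standard application of Bessel's inequality provides all the concentration we need.

\begin{lemma}\label{variance}
In any random graph with independent edges, $\mathrm{Var}(Z_I)\le2\E(Z_I)$.
\end{lemma}

\begin{proof}
Let $J_u$ be the indicator of $\deg(u)\in I$. Let $\chi_{uv}$ be the indicator of the edge $\{u,v\}$, normalized to have mean $0$ and variance $1$, with $\chi_{uv}=0$ if the edge is deterministic. For $u\ne v$, the variables $J_u$ and $J_v$ are independent given the state of this edge. Hence $\mathrm{Cov}(J_u,J_v)=\E(J_u\chi_{uv})\E(J_v\chi_{uv})$, and
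\[\sum_{u\ne v}\mathrm{Cov}(J_u,J_v)\le\sum_u\sum_{v\ne u}\big(\E(J_u\chi_{uv})\big)^2\le\sum_u\mathrm{Var}(J_u)\le\E(Z_I).\]
The diagonal terms contribute at most $\E(Z_I)$.
\end{proof}

Next we bound $\Lambda_n(b)$, which is non-increasing in $b$.

\begin{lemma}\label{dirichlet}
If $c_1<c_k$, then $\Lambda_n(b)=O\big((n^{k-2}/b)^{1/(2k-2)}\big)$.
\end{lemma}

\begin{proof}
Let $N=\lceil(nb)^{1/(2k-2)}\rceil$. Dirichlet's theorem, applied to $\xi_2,\dots,\xi_{k-1}$, gives $1\le q\le N^{k-2}$ with $\max_i\|q\xi_i\|\le1/N$. Insert this $q$ in the definition.
\end{proof}

We now change the measure. For $u\in\mathbb R$, let $\PP_u$ be the law of a random vertex $v$ whose digits are independent with probabilities $\rho_i(u)=c_i^u/M(u)$, and let $S=\log\lambda_v$. For any function $f$,
\begin{equation}\label{tilt}
\sum_vf(\log\lambda_v)=M(u)^n\,\E_u\big(e^{-uS}f(S)\big).
\end{equation}
The variable $S$ has mean $n\mu(u)$ and variance $n\mu'(u)$. If $c_1<c_k$ and $u$ lies in a bounded set, then the Berry--Esseen theorem gives a constant $L_0$ such that, uniformly,
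\begin{align}
\PP_u(x\le S\le x+1)&=O(n^{-1/2})&&\text{for all }x,\label{BEupper}\\
\PP_u(x\le S\le x+L_0)&=\Omega(n^{-1/2})&&\text{for }|x-n\mu(u)|\le\sqrt n.\label{BElower}
\end{align}

From here until the end of the proof of Lemma~\ref{trichotomy} we assume that $c_1<1<c_k$. Then $\mu(\theta)=0$ and $M(\theta)>1$. For $d>\max\{\theta,0\}$ define
\[F_d=\frac{M(\theta)^n}{\sigma\sqrt{2\pi n}}\cdot\frac{\Gamma(d-\theta)}{d!},\qquad
R(d)=\sigma\sqrt{2\pi n}\;\E_\theta\big(g_d(S)\big),\]
where $g_d(x)=\exp((d-\theta)x-e^x)/\Gamma(d-\theta)$ is a probability density on $\mathbb R$. Recall that $\Gamma(d-\theta)/d!=(1+o(1))d^{-1-\theta}$ as $d\to\infty$.

\begin{lemma}\label{expectation}
Uniformly for $\max\{\theta,0\}<d\le n^{2k+1}$,
\[\E(Z_d)/F_d=(1+o(1))R(d)+o(1).\]
\end{lemma}

\begin{proof}
By \eqref{tilt} we have $\sum_v\Po(\lambda_v,d)=F_dR(d)$. We compare $\Po(\lambda_v,d)$ with $\PP(\deg(v)=d)$, noting that $F_d\ge M(\theta)^nn^{-O(1)}$. By Lemma~\ref{single}(a), the vertices with $|d-\lambda_v|>n\sqrt{\lambda_v}+n^2$ contribute $o(1)$ to both sums, and we discard them. The remaining ones have $\lambda_v\le n^{O(1)}$.

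Call $v$ \emph{typical} if each digit $i$ occurs in it at least $n\rho_i(\theta)/2$ times. We have $\sum_wp_{v,w}^2=\prod_jQ_{v_j}$, where $Q_i=\sum_lP_{i,l}^2\le\min\{c_i,c_i^2\}$. Moreover, $Q_1\le c_1^2<c_1$ and $Q_k\le c_k<c_k^2$. Thus Lemma~\ref{single}(c) applies uniformly to the typical vertices.

For the other vertices, both probabilities are at most $\min\{1,\lambda_v^d\}\le n^{O(1)}\lambda_v^\theta$. By Chernoff's inequality under $\PP_\theta$, the sum of $\lambda_v^\theta$ over these vertices is at most $M(\theta)^ne^{-\Omega(n)}$. They therefore contribute $o(F_d)$.
\end{proof}

We express $R(d)$ as a sum over a lattice. Let $r=k-1$, let $\mathbf m=(m_2,\dots,m_k)\in\mathbb Z^r$ count the digits $2,\dots,k$ of $v$, and put
\[\rho=(\rho_i(\theta))_{i=2}^k,\qquad\omega=(\log(c_i/c_1))_{i=2}^k,\qquad\nu=\omega/|\omega|.\]
Since $\E_\theta(S)=0$, we have $S=\omega\cdot(\mathbf m-n\rho)$. Write $x^\perp$ for the component of $x\in\mathbb R^r$ orthogonal to $\nu$. Define a symmetric linear map $A_d$ and a translated lattice $\mathcal L_d$ by
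\[A_dx=\frac{x^\perp}{\sqrt n}+\sqrt d\,(\omega\cdot x)\nu,\qquad
\mathcal L_d=\big\{A_d(\mathbf m-n\rho)-\sqrt d\,(\log d)\nu:\ \mathbf m\in\mathbb Z^r\big\}.\]
Then $\det A_d=|\omega|\sqrt d\,n^{-(r-1)/2}$. The dual lattice consists of the vectors
\[A_d^{-1}z=\sqrt n\,z^\perp+\frac{t_z}{\sqrt d}\,\nu,\qquad\text{where }z\in\mathbb Z^r\text{ and }t_z=\frac{z\cdot\omega}{|\omega|^2}.\]
For all $y\in\mathcal L_d$ and $z\in\mathbb Z^r$,
\begin{equation}\label{phase}
y\cdot A_d^{-1}z\equiv-(nz\cdot\rho+t_z\log d)\pmod1.
\end{equation}

If $z$ has last coordinate $q$ and $\delta=\max_i|z_i-q\xi_i|$, then $|z^\perp|=\Theta(\delta)$ and $t_z=q/\log(c_k/c_1)+O(\delta)$. Hence $|A_d^{-1}z|=\Theta(\sqrt n\,\delta+|q|/\sqrt d)$. Non-zero vectors with $q=0$ have $\delta\ge1$, so up to a constant they do no better than the best vector with $q=1$. Therefore
\begin{equation}\label{shortest}
\min_{z\in\mathbb Z^r\setminus\{0\}}|A_d^{-1}z|=\Theta(\Lambda_n(d)).
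\end{equation}
The transference theorem \cite{Ban} states that the covering radius of a lattice in $\mathbb R^r$, multiplied by the length of a shortest non-zero dual vector, is at most $r/2$. So the Voronoi cells of $\mathcal L_d$, which have volume $\det A_d$, have diameter $O(1/\Lambda_n(d))$. In particular,
\begin{equation}\label{count}
\det A_d\cdot|\{y\in\mathcal L_d:|y|\le x\}|=O\big((x+1/\Lambda_n(d))^r\big).
\end{equation}

\begin{lemma}\label{latticesum}
There are a centered non-degenerate Gaussian density $h$ on $\mathbb R^r$ and a constant $\eta>0$, depending only on $P$, with the following property. If $d\to\infty$ and $d\le n^{2k+1}$, then
\[R(d)=\det A_d\sum_{y\in\mathcal L_d}h_{n,d}(y),\]
where $h_{n,d}(y)=O(e^{-\eta|y|})$ for all $y\in\mathcal L_d$, and $h_{n,d}(y)=h(y)+o(1)$ uniformly for bounded $y\in\mathcal L_d$.
\end{lemma}

\begin{proof}
Let $y$ correspond to $\mathbf m$, and put $y_1=y\cdot\nu$ and $w=y_1/\sqrt d$. Then $S=\log d+w$, and the identity holds with
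\[h_{n,d}(y)=\frac{\sigma\sqrt{2\pi}}{|\omega|}\cdot n^{r/2}\PP_\theta(\mathbf m)\cdot d^{-1/2}g_d(\log d+w).\]
Let $x=(\mathbf m-n\rho)/\sqrt n=y^\perp+S\nu/(|\omega|\sqrt n)$, and let $\varphi$ be the density of the Gaussian limit of $x$. By Stirling's formula for the multinomial distribution, $n^{r/2}\PP_\theta(\mathbf m)$ is $O(e^{-\Omega(|x|^2)})$ for all $x$, and equals $\varphi(x)+o(1)$ for bounded $x$. Here $|x|\ge|y^\perp|$, and $x=y^\perp+o(1)$ for bounded $y$. Again by Stirling's formula,
\[d^{-1/2}g_d(\log d+w)=\frac{1+o(1)}{\sqrt{2\pi}}\exp\big(-\theta w-d(e^w-1-w)\big).\]
This is $O(e^{-\Omega(|y_1|)})$, because $e^w-1-w=\Omega(\min\{w^2,|w|\})$. For bounded $y_1$ it equals $e^{-y_1^2/2}/\sqrt{2\pi}+o(1)$.

Both estimates follow, with $h(y)=(\sigma/|\omega|)\varphi(y^\perp)e^{-y_1^2/2}$. The integral of $\varphi$ over $\nu^\perp$ is the density at zero of a centered normal variable with variance $\sigma^2/|\omega|^2$. Hence $\int h=1$.
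\end{proof}

The next lemma contains the three regimes described in the outline.

\begin{lemma}\label{trichotomy}
Let $b\to\infty$ with $b\le n^{2k+1}$, and let $d$ range over the integers in $[b/2,b]$.
\begin{enumerate}
\item[(a)] If $\Lambda_n(b)=\Omega(1)$, then $R(b)=\Theta(1)$. If $\Lambda_n(b)\to\infty$, then $R(b)\to1$.
\item[(b)] If $\Lambda_n(b)\to0$, then $\min_dR(d)\to0$.
\item[(c)] If $\Lambda_n(b)=\Theta(1)$, then $\max_dR(d)-\min_dR(d)$ does not tend to zero.
\end{enumerate}
\end{lemma}

\begin{proof}
Note that $\Lambda_n(d)=\Theta(\Lambda_n(b))$ and $|A_d^{-1}z|=\Theta(|A_b^{-1}z|)$. Let $z_0$ attain the minimum in \eqref{shortest} for $d=b$.

(a) By Lemma~\ref{latticesum} and \eqref{count}, the points with $|y|>x$ contribute $O(e^{-\eta x/2})$ to $R(d)$, and the same holds with $h$ in place of $h_{n,d}$. Thus, uniformly in $d$,
\begin{equation}\label{gauss}
R(d)=\det A_d\sum_{y\in\mathcal L_d}h(y)+o(1)=O(1).
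\end{equation}
The Voronoi cells that meet the unit ball have bounded centers and total volume $\Omega(1)$, so $R(d)=\Omega(1)$. If $\Lambda_n(b)\to\infty$, then the diameter of the cells tends to zero, and the Riemann sum in \eqref{gauss} tends to $\int h=1$.

(b) Put $\varepsilon=\Lambda_n(b)$. Since $|z_0|\ge1$ and $|A_b^{-1}z_0|=O(\varepsilon)$, we have $|t_{z_0}|=\Omega(1)$ and $|t_{z_0}|=o(\sqrt b)$. As $d$ runs through $[b/2,b]$, the number $t_{z_0}\log d$ therefore traverses an interval of length $\Omega(1)$ in steps of size $o(1)$. So there is a $d$ with $\|nz_0\cdot\rho+t_{z_0}\log d\|=\Omega(1)$. By \eqref{phase}, every $y\in\mathcal L_d$ satisfies $|y|\ge\eta'/\varepsilon$ for a constant $\eta'>0$. Lemma~\ref{latticesum} and \eqref{count} now give
\[R(d)=O\Big(\sum_{j\ge\eta'/\varepsilon}j^re^{-\eta j}\Big)=o(1).\]

(c) The Fourier transform $\widehat h(\zeta)=\int h(y)e^{-2\pi i\zeta\cdot y}\,\mathrm dy$ is a positive Gaussian function. For $x\in[1/2,1]$ put
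\[w_z(x)=\widehat h(A_{bx}^{-1}z),\qquad f(x)=\sum_{z\in\mathbb Z^r}w_z(x)\,e^{-2\pi i(nz\cdot\rho+t_z\log(bx))}.\]
By \eqref{gauss}, \eqref{phase} and Poisson summation, $R(d)=f(d/b)+o(1)$. We have
\begin{equation}\label{weights}
|w_z(x)|+|w_z'(x)|=O\big(\exp(-\Omega(|A_b^{-1}z|^2))\big).
\end{equation}
The points $A_b^{-1}z$ are $\Omega(1)$-separated. Hence the bounds in \eqref{weights} have sum $O(1)$, and their sum over $|A_b^{-1}z|>B$ tends to zero as $B\to\infty$, uniformly in $n$. Since $|t_z|\le\sqrt b\,|A_b^{-1}z|$, we also get $f'(x)=O(\sqrt b)$. If the assertion were false, it would follow that
\begin{equation}\label{flat}
f(x)=R(b)+o(1)\qquad\text{uniformly on }[1/2,1].
\end{equation}

We claim that $|t_z|\to\infty$ for every sequence $z\ne0$ with $|A_b^{-1}z|=O(1)$. Otherwise $z$ is constant along a subsequence. Then $|z^\perp|=O(n^{-1/2})$ forces $z^\perp=0$, so $|A_b^{-1}z|=|t_z|/\sqrt b\to0$, contradicting \eqref{shortest}.

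Multiply \eqref{flat} by $x^{2\pi it_{z_0}-1}$ and integrate over $[1/2,1]$. The right-hand side tends to zero, by the claim for $z_0$. On the left, integration by parts and the claim for $z-z_0$ show that each term with $z\ne z_0$ and $|A_b^{-1}z|\le B$ tends to zero. There are boundedly many of these, so by \eqref{weights} all terms with $z\ne z_0$ together contribute $o(1)$. But the term $z=z_0$ has modulus $\int_{1/2}^1w_{z_0}(x)x^{-1}\,\mathrm dx=\Omega(1)$, a contradiction.
\end{proof}

We return to arbitrary initiators and collect the situations in which the degree sequence is irregular.

\begin{lemma}\label{irregular}
There is a constant $L=L(P)$ with the following property. Let $b\to\infty$, and if $c_1<1<c_k$, assume also that $\Lambda_n(b)\to0$. Then $[b/L,b]$ is irregular.
\end{lemma}

\begin{proof}
Let $W$ be the set of integers in $[b/L,b]$. It suffices to find non-empty sets $I,J\subseteq W$ with
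\begin{equation}\label{criterion}
\E(Z_I)/|I|=o\big(1+\E(Z_J)/|J|\big).
\end{equation}
Indeed, if $\E(Z_J)/|J|$ is bounded, then a.a.s.\ $Z_I<|I|$, so some $Z_d$ vanishes. If it tends to infinity, then Lemma~\ref{variance} and Markov's inequality show that a.a.s.\ $Z_I/|I|=o(Z_J/|J|)$. We take $L\ge100c_k$ and distinguish five cases. In Cases 2--5 we assume that $b\le n^{2k+1}$.

\medskip\noindent\textbf{Case 1: $b>n^{2k+1}$.}
There are at most $(n+1)^{k-1}$ distinct values $\lambda_v$. Hence only $O(n^k\sqrt b)=o(b)$ degrees $d\in W$ satisfy $|d-\lambda_v|\le n\sqrt{\lambda_v}+n^2$ for some $v$. Any other $d\in W$ has $\E(Z_d)=o(1)$ by Lemma~\ref{single}(a).

\medskip\noindent\textbf{Case 2: $c_1>1$.}
Here $\lambda_v\ge c_1^n$, so $\E(Z_b)=o(1)$ by Lemma~\ref{single}(a).

\medskip\noindent\textbf{Case 3: $c_k\le1$.}
Lemma~\ref{single}(b) gives $b\,\E(Z_{\ge b})\le\E(Z_{\ge b-1})$. Hence $(b-1)\E(Z_b)\le\E(Z_{b-1})$, and we take $I=\{b\}$ and $J=\{b-1\}$.

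\medskip\noindent\textbf{Case 4: $c_1=1<c_k$.}
Let $D=\lfloor b/(20c_k)\rfloor$, $I=\{D,\dots,2D\}$ and $J=W$. We show that $\E(Z_I)=o(\E(Z_W))$. The vertices with $\lambda_v<D/4$ contribute $o(\E(Z_W))$ by \eqref{low}. So do those with $\lambda_v>8D$, since for them Lemma~\ref{single}(b) gives
\[\PP(2D\le\deg(v)\le3D)\ge(5/3)^D\,\PP(\deg(v)\in I).\]
Let $N$ be the number of remaining vertices. Each of them has only $O(\log n)$ digits with row sum larger than $1$. Replacing any of its other digits by $k$ multiplies $\lambda_v$ by $c_k$, and each resulting vertex arises $O(\log n)$ times. So there are $\Omega(Nn/\log n)$ vertices with expected degree in $[c_kD/4,8c_kD]$. By Chebyshev's inequality, each of these has its degree in $W$ with probability $1-o(1)$. Thus $N=o(\E(Z_W))$.

\medskip\noindent\textbf{Case 5: $c_1<1<c_k$.}
By Lemmas~\ref{expectation} and~\ref{trichotomy}(b), some $d\in[b/2,b]$ has $\E(Z_d)=o(F_b)$. Let $L\ge4e^{L_0}$. By \eqref{tilt} and \eqref{BElower}, the number of vertices with $2b/L\le\lambda_v\le b/2$ is $\Omega(M(\theta)^nb^{-\theta}n^{-1/2})=\Omega(bF_b)$. Hence $\E(Z_W)=\Omega(bF_b)$, and \eqref{criterion} holds with $I=\{d\}$ and $J=W$.
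\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that $c_1<1<c_k$ and $\Lambda_n(b)=\Omega(1)$. Then $b=O(n^{k-2})$ by Lemma~\ref{dirichlet}, and $\Lambda_n(d)\ge\Lambda_n(b)$ for $d\le b$. Lemma~\ref{trichotomy}(a), applied to arbitrary sequences of degrees in the window, gives $R(d)=\Theta(1)$ uniformly on $[a,b]$. There are polynomially many degrees and $F_d$ is exponentially large. So Lemmas~\ref{expectation} and~\ref{variance}, Chebyshev's inequality and the union bound show that a.a.s.
\begin{equation}\label{final}
Z_d=(1+o(1))F_dR(d)\qquad\text{uniformly for }d\in[a,b].
\end{equation}
This is a weak power law with exponent $1+\theta$.

Suppose moreover that $\Lambda_n(b)\to\infty$. Then $R(d)\to1$ for every sequence $d\to\infty$ with $d\le b$. Also $P$ is non-lattice, since a common denominator $q$ of the $\xi_i$ would give $\Lambda_n(b)\le q/\sqrt b$. Thus the steps of the walk $S$ lie in no arithmetic progression, and the local limit theorem \cite{Sto} states that $\sigma\sqrt{2\pi n}\,\PP_\theta(S\in U)$ tends to the length of $U$ for every bounded interval $U$. For fixed $d>\max\{\theta,0\}$, the density $g_d$ is continuous and decays at least exponentially, so this and \eqref{BEupper} give $R(d)\to1$. Therefore $R(d)\to1$ uniformly for $\max\{\theta,0\}<d\le b$. The same concentration argument yields the formula in (ii), and with it the power law.

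Conversely, suppose that a weak power law with exponent $\tau$ holds. By Lemma~\ref{irregular}, applied along subsequences, we have $c_1<1<c_k$ and $\liminf\Lambda_n(b)>0$. So \eqref{final} holds with $R(d)=\Theta(1)$, and $b/a\to\infty$ forces $\tau=1+\theta$. If a power law holds, then \eqref{final} gives $R(d)=R(b)+o(1)$ uniformly on $[b/2,b]$. By Lemma~\ref{trichotomy}(c), no subsequence of $\Lambda_n(b)$ is bounded.
\end{proof}

\section{Range of the power law: proofs of Theorem~\ref{range} and Corollary~\ref{sibuya}}

Put $l=k-2$ and $\xi=(\xi_2,\dots,\xi_{k-1})$, and write $\|q\xi\|=\max_i\|q\xi_i\|$. For $l\ge1$ we use two classical facts \cite[Chapters I and VII]{Cas}. First, there are \emph{badly approximable} vectors $\xi\in(0,1)^l$, that is, vectors with $\inf_{q\ge1}q\|q\xi\|^l>0$. Second, let $\psi$ be positive and decreasing. Khintchine's theorem states that, for almost every $\xi$, the inequality $\|q\xi\|^l<\psi(q)$ has finitely or infinitely many solutions according to whether $\sum_q\psi(q)$ converges or diverges.

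\begin{proof}[Proof of Theorem~\ref{range}]
Part (i) follows from Theorem~\ref{main} and Lemmas~\ref{dirichlet} and~\ref{irregular}. For the other parts, observe that if $\Lambda_n(b)=O(1)$ along a subsequence, then the minimizing $q$ satisfies
\begin{equation}\label{approx}
q=O(\sqrt b)\qquad\text{and}\qquad q\|q\xi\|^l=O\big(\sqrt{b/n^l}\big).
\end{equation}

(ii) Take a badly approximable $\xi$ with increasing coordinates, and set $\xi_1=0$ and $\xi_k=1$. For a small $\varepsilon>0$ define
\[x=\frac{\sum_i\xi_ie^{(\tau-1)\varepsilon\xi_i}}{\sum_ie^{(\tau-1)\varepsilon\xi_i}}\in(0,1),\qquad c_i=e^{\varepsilon(\xi_i-x)},\qquad P_{i,j}=\frac{c_ic_j}{c_1+\dots+c_k}.\]
The entries of $P$ are close to $1/k$, its row sums are the $c_i$, and $c_1<1<c_k$. Moreover $M'(\tau-1)=0$, so $\theta=\tau-1$. If $b=o(n^l)$, then \eqref{approx} is impossible. Hence $\Lambda_n(b)\to\infty$, and Theorem~\ref{main} applies.

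(iii) The map $P\mapsto\xi$ is a submersion on the open set of matrices with $0<c_1<\dots<c_k$, so preimages of null sets are null. It therefore suffices to consider almost every $\xi$.

Let $\kappa>2$ and choose a rational $\gamma\in(1,\kappa/2)$. Almost every $\xi$ satisfies $q\|q\xi\|^l=\Omega((\log(q+1))^{-\gamma})$ for all $q\ge1$. Then \eqref{approx} would give $(\log n)^{-\gamma}=O((\log n)^{-\kappa/2})$, which is false. Hence $\Lambda_n(b)\to\infty$.

Let $\kappa\le2$ and put $\psi(q)=1/(q\log q\log\log q)$ for large $q$. Almost every $\xi$ satisfies $\|q\xi\|^l<\psi(q)$ for infinitely many $q$. For these $q$ set
\[\varepsilon=(\log\log q)^{-1/(l+1)},\qquad n=\lfloor\varepsilon^2\psi(q)^{-2/l}\rfloor.\]
Then $\sqrt n\,\|q\xi\|\le\varepsilon$ and $\log n=\Theta(\log q)$, and so
\[\sqrt b=\Omega(n^{l/2}/\log n)=\Omega(\varepsilon^lq\log\log q)=\Omega(q/\varepsilon).\]
Thus $\Lambda_n(b)=O(\varepsilon)\to0$ along a subsequence. In both cases Theorem~\ref{main} gives the assertion.
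\end{proof}

\begin{proof}[Proof of Corollary~\ref{sibuya}]
The assumption says that $M'(0)<0<M'(1)$. Hence $c_1<1<c_k$ and $0<\theta<1$. Since $P$ is non-lattice, $\Lambda_n(b)\to\infty$ for every fixed $b$, and thus also for some sequence $b\to\infty$. Put $C_n=M(\theta)^n/(\sigma\sqrt{2\pi n})$. By Theorem~\ref{main}, $Z_d/C_n\to\Gamma(d-\theta)/d!$ in probability for every $d\ge1$. Markov's inequality, \eqref{tilt} and \eqref{BEupper} give, uniformly in $D\ge1$,
\[\E(Z_{\ge D})\le M(\theta)^n\,\E_\theta\big(e^{-\theta S}\min\{1,e^S/D\}\big)=O(C_nD^{-\theta}).\]
Therefore, in probability,
\[\frac{Z_{\ge1}}{C_n}\longrightarrow\sum_{d\ge1}\frac{\Gamma(d-\theta)}{d!}=\int_0^\infty\lambda^{-1-\theta}(1-e^{-\lambda})\,\mathrm d\lambda=\frac{\Gamma(1-\theta)}\theta.\qedhere\]
\end{proof}

\section{Cumulative counts: proof of Theorem~\ref{tails}}

Let $T(x)$ be the number of vertices with $\log\lambda_v\ge x$, and let $\Delta=\log(c_k/c_1)$. If $c_1<c_k$, then $\mu$ is strictly increasing and $\mu(u)\to\log c_k$ as $u\to\infty$. We first determine the local rate of decay of $T$.

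\begin{lemma}\label{ratio}
Let $c_1<c_k$, $x/n\to y$ and $T(x)>0$. Put $u=0$ if $y\le\mu(0)$, put $u=\infty$ if $y=\log c_k$, and put $u=\mu^{-1}(y)$ otherwise. Then $T(x-\Delta)/T(x)\to e^{u\Delta}$.
\end{lemma}

\begin{proof}
The number of vertices with a given vector $f$ of digit frequencies is $e^{nH(f)+O(\log n)}$, where $H$ is the entropy. On the set $\{f:\sum_if_i\log c_i\ge y\}$, the entropy has the unique maximum point $(\rho_i(u))_{i=1}^k$. For $u=\infty$ this means the uniform distribution on the digits with row sum $c_k$. This point is a limit of frequency vectors of vertices counted by $T(x)$, as one sees by rounding and changing $o(n)$ digits to $k$. There are only polynomially many frequency vectors. Hence all but a fraction $o(1)$ of the vertices counted by $T(x)$ have frequencies $\rho_i(u)+o(1)$, and the same holds for $T(x-\Delta)$.

Changing a digit $k$ to $1$ is a bijection from the vertices counted by $T(x)$ with a marked digit $k$ to the vertices counted by $T(x-\Delta)$ with a marked digit $1$. Thus $(\rho_k(u)+o(1))T(x)=(\rho_1(u)+o(1))T(x-\Delta)$, and the lemma follows.
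\end{proof}

Now let $c_1<c_k$ and $x=n\mu(u)$, where $u$ lies in a compact subset of $(0,\infty)$. From \eqref{tilt}, \eqref{BEupper} and \eqref{BElower} we obtain, uniformly,
\begin{equation}\label{rough}
T(x)=\Theta\big(M(u)^ne^{-ux}n^{-1/2}\big),\qquad T(x-t)=O\big(e^{ut}T(x)\big)\quad(t\ge0).
\end{equation}
If $P$ is non-lattice, then the theorem of Bahadur and Ranga Rao \cite{BR}, in the uniform version of Petrov \cite{Pet}, states that uniformly in the same range
\begin{equation}\label{sharp}
T(x)=(1+o(1))\frac{M(u)^ne^{-ux}}{u\sqrt{2\pi n\mu'(u)}}.
\end{equation}

\begin{lemma}\label{transfer}
Let $c_1<c_k$, let $s,\varepsilon>0$ be fixed, and let $d\to\infty$ with $x:=\log d=n\mu(s)+o(n)$. Then
\[(1-o(1))T(x+\varepsilon)\le\E(Z_{\ge d})\le(1+o(1))T(x-\varepsilon).\]
\end{lemma}

\begin{proof}
The lower bound follows from Chebyshev's inequality. If $\lambda_v=de^{-t}$ with $t\ge\varepsilon$, then Chernoff's inequality gives $\PP(\deg(v)\ge d)\le e^{-d(t-1+e^{-t})}\le e^{-\eta dt}$ for some $\eta=\eta(\varepsilon)>0$. By \eqref{rough}, these vertices contribute at most
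\[\sum_{j\ge1}T(x-(j+1)\varepsilon)\,e^{-\eta dj\varepsilon}=o(T(x)).\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tails}]
We first show that we may assume
\begin{equation}\label{location}
c_1<c_k,\qquad\log a=n\mu(s)+o(n),\qquad\log b=n\mu(s)+o(n).
\end{equation}
This follows from $c_1<c_k$ and $\Psi_n=O(1)$, because $b/a\to\infty$. We claim that it also follows from a weak power law.

So suppose that a.a.s.\ $Z_{\ge d}=\Theta(C_nd^{-s})$ on $[a,b]$. Since the counts are integers, $C_nd^{-s}=\Omega(1)$. By Lemma~\ref{variance}, we have $Z_{\ge d}\ge\E(Z_{\ge d})/2$ with probability at least $3/4$ whenever $\E(Z_{\ge d})\ge32$. It follows that $\E(Z_{\ge d})=\Theta(C_nd^{-s})$ uniformly on the window. Chebyshev's inequality and \eqref{low} give, for large $d$,
\[\tfrac12T(\log(2d))\le\E(Z_{\ge d})\le T(\log(d/4))+2^{-\lfloor d/2\rfloor}\E(Z_{\ge d/2}).\]
Hence $T(x)=\Theta(C_ne^{-sx})$ uniformly for $\log(4a)\le x\le\log(b/8)$. This excludes $c_1=c_k$, where $T$ takes only the values $0$ and $k^n$. It also shows that $\log b=O(n)$.

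Pass to a subsequence on which $(\log b)/n$ tends to some $y$, and define $u$ as in Lemma~\ref{ratio}. Applying that lemma $j$ times, starting at $x=\log(b/8)$, gives $e^{uj\Delta}=\Theta(e^{sj\Delta})$ with constants independent of $j$. Thus $u=s$ and $y=\mu(s)$. The same argument, starting at $x=\log(4a)+j\Delta$, applies to $a$. This proves \eqref{location}.

Now assume \eqref{location}. For $\log a\le x\le\log b$ define $u=s+o(1)$ by $n\mu(u)=x$, and put $G(x)=n\log M(u)+(s-u)x$. Then
\[G'(x)=s-u=(1+o(1))\frac{n\mu(s)-x}{n\mu'(s)}.\]
Consequently $\max G-\min G=\Theta(\Psi_n)$. For the lower bound, integrate $G'$ over the quarter of the interval adjacent to the endpoint farthest from $n\mu(s)$.

Lemma~\ref{transfer} and \eqref{rough} give, uniformly on the window,
\begin{equation}\label{tailformula}
\E(Z_{\ge d})=\Theta(1)\cdot n^{-1/2}e^{G(\log d)}d^{-s}.
\end{equation}
If $P$ is non-lattice, we use \eqref{sharp} and let $\varepsilon\to0$ to see that the factor $\Theta(1)$ equals $(1+o(1))/(s\sqrt{2\pi\mu'(s)})$. The expectation is $e^{nH(\rho(s))+o(n)}$, which is exponentially large. By Lemma~\ref{variance}, a.a.s.\ $Z_{\ge d}=(1+o(1))\E(Z_{\ge d})$ for $d=a$, for $d=b$ and for the $O(n^2)$ degrees of the form $\lceil e^{j/n}\rceil$ in the window. By monotonicity, $Z_{\ge d}$ a.a.s.\ satisfies \eqref{tailformula} on the whole window, with the same refinement if $P$ is non-lattice. So a weak power law is equivalent to $\Psi_n=O(1)$, and for non-lattice $P$ a power law is equivalent to $\Psi_n\to0$.

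Finally, suppose that the $\xi_i$ have a common denominator $q$. Then all $\log\lambda_v$ lie in an arithmetic progression with difference $\Delta/q$. Put $\varepsilon=\Delta/(4q)$. Choose $d,d'$ in the window with $d'\ge e^\varepsilon d$ such that $[\log d-\varepsilon,\log d'+\varepsilon]$ contains no point of the progression. By Lemmas~\ref{transfer} and~\ref{variance}, a.a.s.\ $Z_{\ge d'}=(1+o(1))Z_{\ge d}$. This excludes a power law with exponent $s>0$.
\end{proof}

\section{Varying initiators: proof of Theorem~\ref{varying}}

We use Esseen's form \cite{Ess} of the Kolmogorov--Rogozin inequality. If $S=\sum_jY_j$ has independent summands and $Y_j'$ is an independent copy of $Y_j$, then for an absolute constant $C$,
\begin{equation}\label{esseen}
\sup_x\PP(x\le S\le x+1)\le C\Big(\sum_j\E\min\{1,(Y_j-Y_j')^2\}\Big)^{-1/2}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{varying}]
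The vertices with positive expected degree $\lambda_v$ form a product set, which we may assume to be non-empty. Choose $v$ uniformly from this set. Then $f_d\le\liminf\PP(\deg(v)=d)$ for $d\ge1$. The variable $S=\log\lambda_v$ is a sum of independent variables $Y_j$, each uniform on a list of at most $k$ numbers. Let $\delta_j=\max Y_j-\min Y_j$ and $V=\sum_j\min\{1,\delta_j^2\}$. For fixed $d\ge1$, a vertex has degree $d$ with probability $o(1)$ if its expected degree tends to $0$ or to $\infty$.

The right-hand side of \eqref{esseen} is at most $Ck/\sqrt V$. So if $V\to\infty$ along a subsequence, then $|S|\to\infty$ in probability along it, and $f_d=0$ for all $d\ge1$.

Otherwise $V\le B$ for a constant $B\ge1$. Condition on the variables $Y_j$ with $\delta_j>1$, which have at most $k^B$ joint outcomes. Given an outcome, Hoeffding's inequality shows that $S$ differs from its conditional mean by more than $t$ with probability at most $2e^{-2t^2/B}$. Pass to a subsequence on which the number of outcomes is constant and each conditional mean converges in $[-\infty,\infty]$. The outcomes with an infinite limit contribute $o(1)$ to $\PP(\deg(v)=d)$. For the finitely many others, and for every sufficiently large fixed $d$, the conditional probability of $\lambda_v>d/4$ is eventually at most $2e^{-(\log d)^2/B}$. Together with \eqref{low}, this gives
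\[f_d\le2e^{-(\log d)^2/B}+2^{-\lfloor d/2\rfloor}.\qedhere\]
\end{proof}

\end{document}
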